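# A short proof that semisimple $p$-adic Galois representations ramify at a density zero set of primes

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Fix a number field $L$ with absolute Galois group $G_L$, a finite extension $K$ of $\mathbf{Q}_p$, and a continuous representation

$$\rho : G_L \to GL_m(K).$$

Ramakrishna [R] showed that $\rho$ can be irreducible and yet ramify at infinitely many primes. Khare and Rajan [KR] proved that these primes are nevertheless sparse. This note gives a short proof of their theorem.

**Theorem 1 (Khare–Rajan)** *If $\rho$ is semisimple, then the set $S_\rho$ of primes of $L$ at which $\rho$ ramifies has natural density zero.*

Without semisimplicity every prime can ramify (see [S], III-12).

We know of two earlier proofs: the original one, and that of Khare, Larsen and Ramakrishna (Theorem 2.5 of [KLR]), which also allows coefficient fields such as $\mathbf{C}_p$. The later extensions in [BCKL] and [Sa] build on these. Both proofs show that inertia acts unipotently at almost all primes. They then divide the Zariski closure of the image by the centre of its identity component, and confine the Frobenius elements of the ramified primes to a proper subvariety. The main work is to show that this subvariety meets the image in a small set. In [KR] this takes Chevalley's theorem on algebraic Lie algebras and Serre's estimates [S1] for the number of points of an analytic set modulo $p^n$. In [KLR] it takes Goursat's lemma and a Noetherian induction over subvarieties.

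The proof below needs none of these steps and uses no algebraic geometry. It rests on a single element $z$ of the image, which acts trivially on the Lie algebra and on which the cyclotomic character has infinite order. The translates of the relevant set by the powers of $z$ overlap boundedly, because an endomorphism of a $d$-dimensional space has at most $d$ eigenvalues. So that set has measure zero.

Several ideas are borrowed. The plan of adjoining the cyclotomic character, deriving an eigenvalue condition from tame inertia, and applying the Chebotarev theorem at finite level is that of [KR]. Taking the logarithm of the tame relation comes from Grothendieck's monodromy theorem (appendix to [ST]). Translates are used to bound a Haar measure within the induction of [KLR], Proposition 2.3. Rescaling to break an eigenvalue condition occurs, on algebraic groups, in both earlier proofs and elsewhere (e.g., Lemma 2.7 of [BH]). What we add is the observation that, if the eigenvalue condition is imposed on the Lie algebra of the image, the rescaling can be done inside the compact image itself, where it bounds the measure at once.

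## 2 Proof of theorem

### 2.1

Regard $K^m$ as a vector space over $\mathbf{Q}_p$. It stays semisimple, since a simple $K[G_L]$-module is the sum of the multiples $aW$, $a \in K^*$, of any simple $\mathbf{Q}_p[G_L]$-submodule $W$. Let $\varepsilon$ be the $p$-adic cyclotomic character. Choosing a stable lattice, we obtain a representation

$$\rho' = \rho \oplus \varepsilon : G_L \to GL_{r-1}(\mathbf{Z}_p) \times GL_1(\mathbf{Z}_p) \subset GL_r(\mathbf{Z}_p),$$

which is semisimple on $V = \mathbf{Q}_p^r$. Write $\lambda(A)$ for the last diagonal entry of a matrix $A \in M_{r-1}(\mathbf{Q}_p) \times M_1(\mathbf{Q}_p)$. Thus $\lambda$ is a homomorphism of $\mathbf{Q}_p$-algebras and $\lambda \circ \rho' = \varepsilon$.

Let $\Gamma$ be the image of $\rho'$, and $\mu$ its Haar measure of total mass 1. Let $\Gamma_n \subset \Gamma$ be the kernel of reduction modulo $p^n$. Recall that, for every $p$, the series $\log$ and $\exp$ are inverse bijections between $1 + p^2M_r(\mathbf{Z}_p)$ and $p^2M_r(\mathbf{Z}_p)$.

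Let $\mathfrak{g}$ be the $\mathbf{Q}_p$-span of $\log \Gamma_2$, and $d$ its dimension. As $\Gamma_2$ is normal, $\Gamma$ acts on $\mathfrak{g}$ by $\mathrm{Ad}(g)Y = gYg^{-1}$. Put

$$X = \{ g \in \Gamma : \lambda(g) \text{ is an eigenvalue of } \mathrm{Ad}(g) \text{ on } \mathfrak{g} \}.$$

This is the zero set of the continuous class function $\det(\mathrm{Ad}(g) - \lambda(g))$, so it is closed and stable under conjugation. For each prime $v$ of $L$, choose a decomposition group, with inertia subgroup $I_v$, and a lift $\sigma_v$ in it of the arithmetic Frobenius.

**Proposition 1**

1. *For all but finitely many $v \in S_\rho$ we have $\rho'(\sigma_v) \in X$.*
2. *$\mu(X) = 0$.*

Theorem 1 follows from this. Indeed, fix $n$. Only finitely many primes ramify in the finite extension of $L$ with group $\Gamma/\Gamma_n$. By part 1, all but finitely many $v \in S_\rho$ are therefore unramified in it, with Frobenius class in $X\Gamma_n/\Gamma_n$. By the Chebotarev density theorem, the upper natural density of $S_\rho$ is at most

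$$\frac{|X\Gamma_n/\Gamma_n|}{|\Gamma/\Gamma_n|} = \mu(X\Gamma_n).$$

Since $X$ is closed, the sets $X\Gamma_n$ decrease to $X$. So this bound tends to $\mu(X) = 0$ as $n \to \infty$.

### 2.2 Tame inertia

We prove part 1. Discard the finitely many primes that divide $p$ or ramify in $\Gamma/\Gamma_2$. Let $v$ be one of the remaining primes of $S_\rho$, let $q$ be its norm, and put $g = \rho'(\sigma_v)$. Then $\lambda(g) = \varepsilon(\sigma_v) = q$.

The group $\rho'(I_v)$ lies in $\Gamma_2$ and contains an element $u \neq 1$. As $\Gamma_2$ is pro-$p$ and $v \nmid p$, wild inertia has trivial image. Frobenius acts on tame inertia by the $q$-th power, so $gug^{-1} = u^q$. Taking logarithms gives

$$\mathrm{Ad}(g) \log u = q \log u = \lambda(g) \log u.$$

Since $\log u$ is a non-zero element of $\mathfrak{g}$, we have $g \in X$.

### 2.3 A central element

We use two standard facts.

**(A)** *$\mathfrak{g}$ is a Lie subalgebra of $M_r(\mathbf{Q}_p)$, and $\log \Gamma_2$ contains a neighbourhood of $0$ in $\mathfrak{g}$.*

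This is the usual description of the Lie algebra of $\Gamma$, and it is quickly checked. For $u \in \Gamma_2$ and $t \in \mathbf{Z}_p$, the element $u^t = \exp(t \log u)$ lies in the closed group $\Gamma_2$. For $Y \in \mathfrak{g}$, differentiating $\mathrm{Ad}(u^t)Y$ at $t = 0$ gives $[\log u, Y] \in \mathfrak{g}$. Next, if $\log u_1, \dots, \log u_d$ is a basis of $\mathfrak{g}$ with $u_i \in \Gamma_2$, then $(t_i) \mapsto \log(u_1^{t_1} \cdots u_d^{t_d})$ is an analytic map $\mathbf{Z}_p^d \to \mathfrak{g}$ with invertible derivative at $0$. By the inverse function theorem its image contains a neighbourhood of $0$.

**(B)** *Let $V$ be a finite-dimensional vector space over a field of characteristic zero, and $\mathfrak{g} \subset \mathrm{End}(V)$ a Lie algebra for which $V$ is a semisimple module. Then $\mathfrak{g}$ is the direct sum of its centre and $[\mathfrak{g}, \mathfrak{g}]$.*

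See [B], Chapter I, §6, no. 4, Proposition 5. This is the Lie algebra form of the reductivity that both earlier proofs also quote.

**Lemma 1** *There is an element $z \in \Gamma$ such that $\mathrm{Ad}(z)$ is the identity on $\mathfrak{g}$ and $\lambda(z)$ has infinite order.*

**Proof:** The restriction of a semisimple representation to a normal subgroup is semisimple (Clifford's theorem), so $V$ is a semisimple $\Gamma_2$-module. For $u \in \Gamma_2$, each of $u$ and $\log u$ is a limit of polynomials in the other, so they have the same invariant subspaces. Hence $V$ is a semisimple $\mathfrak{g}$-module, and (B) applies.

The linear form $\lambda$ vanishes on $[\mathfrak{g}, \mathfrak{g}]$. It does not vanish on $\mathfrak{g}$: as $\varepsilon$ has infinite image and $\Gamma_2$ has finite index, some $u \in \Gamma_2$ has $\lambda(u) \neq 1$, and then $\lambda(\log u) = \log \lambda(u) \neq 0$. By (B), there is a $Z$ in the centre of $\mathfrak{g}$ with $\lambda(Z) \neq 0$.

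By (A), after multiplying $Z$ by a power of $p$ we have $z = \exp Z \in \Gamma_2$. Like $Z$, this element commutes with $\mathfrak{g}$. Finally $\log \lambda(z) = \lambda(Z) \neq 0$, so $\lambda(z)$ has infinite order. $\square$

For example, if $\rho$ has open image in $GL_2(\mathbf{Z}_p)$ and determinant $\varepsilon$, as in [R], one can take $z = \mathrm{diag}(c, c, c^2)$ with $c = 1 + p^n$ and $n$ large.

### 2.4 Translation

We prove part 2. Let $z$ be as in Lemma 1, and let $g \in \Gamma$. For $j \in \mathbf{Z}$ we have $\mathrm{Ad}(gz^j) = \mathrm{Ad}(g)$, and so

$$gz^j \in X \iff \lambda(g)\lambda(z)^j \text{ is an eigenvalue of } \mathrm{Ad}(g).$$

The numbers $\lambda(g)\lambda(z)^j$ are distinct, and $\mathrm{Ad}(g)$ has at most $d$ eigenvalues. Hence each $g \in \Gamma$ lies in at most $d$ of the sets $Xz^{-j}$. These sets all have measure $\mu(X)$. Integrating the sum of the indicator functions of $k$ of them, we get

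$$k\,\mu(X) \leq d \qquad \text{for every } k \geq 1.$$

Thus $\mu(X) = 0$. Proposition 1 is proved, and with it Theorem 1. $\square$

**Remarks:**

- It matters that $X$ is defined by the action on $\mathfrak{g}$. The condition used in [KR] and [KLR] is that two eigenvalues of $\rho(\sigma)$ have ratio $\varepsilon(\sigma)$. For $\rho = 1 \oplus \varepsilon$ this holds for every $\sigma$, so it is of use in general only after $\rho$ has been modified by dividing out the centre. The condition on $\mathfrak{g}$ needs no such reduction.

- Semisimplicity enters only through Lemma 1. In the everywhere ramified examples from Kummer theory, $\mathfrak{g}$ is the non-abelian Lie algebra of dimension 2. Its centre is zero, $\Gamma$ acts on the line $[\mathfrak{g}, \mathfrak{g}]$ through $\lambda$, and $X = \Gamma$.

- Fact (A) relies on $K$ being finite over $\mathbf{Q}_p$, which is the setting of [KR]. We do not reprove the extension in [KLR] to larger coefficient fields.
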